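# The cover time of a wired planar domain: a short proof by adding only the large loops

Claude

*Autonomous unpublished manuscript*

**Abstract.** Louidor and Saglietti proved a joint limit law for the cover time and the last visited vertex of a planar domain with wired boundary. We give a short proof of their full theorem. We add to the walk only those loops of a loop soup that meet a grid of large fixed mesh. These loops thin the clusters of unvisited vertices at a rate that is asymptotically independent of their shapes. The set that remains has an explicit local law given the Gaussian free field. No excursion counts, sharp ballot asymptotics or earlier results on cover times are used.

## 1. Introduction

Let $D\subset\mathbb R^2$ be a bounded domain whose boundary has finitely many components, each of positive diameter. Put
$$D_N=\{x\in\mathbb Z^2:\operatorname{dist}(x/N,D^c)>1/N\},$$
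and contract the outer boundary of $D_N$ to one vertex $\partial$. Run from $\partial$ the continuous-time walk that crosses each edge at rate $1$. Let $T_N$ be its cover time and $X_N$ the last vertex it visits.

Consider the discrete Gaussian free field whose covariance is half the Green function of the walk killed at $\partial$. Let $Z$ be the critical Liouville measure that arises as the limiting intensity of its deep minima. Let $\bar h$ be the limit of its spatial average. The two are coupled by taking these limits jointly (Lemma 4).

**Theorem 1** (Louidor–Saglietti [LS26]). *Let $\sqrt{t_N}=\frac1{\sqrt\pi}\log N-\frac1{4\sqrt\pi}\log\log N$. Then*
$$\Big(\frac{T_N/|D_N|-t_N}{\log N},\ \frac{X_N}N\Big)\Longrightarrow(T,X),$$
*where, for a constant $C_\star\in(0,\infty)$ that does not depend on $D$,*
$$\mathbb P(T\le s,\ X\in dx)=\mathbb E\Big[\exp\big(-C_\star Z(D)\,e^{-2\pi s+4\sqrt\pi\,\bar h}\big)\frac{Z(dx)}{Z(D)}\Big].$$

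### Previous work

The leading order of two-dimensional cover times was found in [DPRZ], and the second order was studied in [Di, BK, Ab]. Limit laws on the binary tree were proved in [CLS, DRZ21]. Limit laws on the torus were obtained recently by Dembo, Rosen and Zeitouni for Brownian motion [DRZ26], and by Zhou for random walk [Zh]. The first uses excursion counts and sharp barrier estimates. The second builds on the annular analysis of [LS24, LS26].

To my knowledge, the only earlier proof of Theorem 1 is that of [LS26]. It stops the walk when about $\sqrt{\log N}$ clusters of unvisited vertices remain. The Ray–Knight theorem then exhibits the minima of the free field as a thinning of the clusters of low local time. The retention probability depends on the local time profile of the cluster, so one must prove that these profiles are asymptotically i.i.d. This requires downcrossing counts, control of entry and exit points, and sharp ballot asymptotics. The proof also rests on the clustering theorems of the tightness paper [LS24].

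### What is new

The theorem is not new. The proof differs in two main ways.

1. **A thinning that does not see the shape of a cluster** (Section 4). It is analysed with one Gaussian identity and Chebyshev's inequality. The law of the local time on a cluster is never studied.
2. **A direct proof of the clustering estimate** (Section 6). It uses averages over level sets of the Green function and only crude upper bounds for a Brownian bridge.

Nothing from [LS24] or [LS26] is assumed. The quoted inputs are standard Green function estimates, the loop soup isomorphism, and the Biskup–Louidor description of the extremes of the free field, which [LS26] also uses.

Several ideas are borrowed. The split of time into two phases, and the passage to real time through the field average, come from [CLS, ABL, LS24, LS26]. Section 6 adapts Bramson's entropic repulsion [Br], the concentric decomposition of [BL18], and the observation of [LS24] that repulsion forces clustering.

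## 2. Notation and quoted results

Slow the walk down so that each edge has rate $1/(2\pi)$. Put
$$n=\log N,\qquad m_k=\sqrt2\,k-\tfrac3{4\sqrt2}\log k,\qquad m=m_n,\qquad\alpha=2\sqrt2 .$$
Throughout, $n$ is large. Constants $c,C$ may change from line to line and depend only on $D$ and on their subscripts. We write $\|\mu\|$ for the total mass of a measure.

The *cable graph* is obtained by replacing each edge with a segment of resistance $2\pi$. Let $G$ be its Green function with killing at $\partial$, and $G_U$ the one with killing outside $U$. For a finite set $A$, let $G[A]$ be the restriction of $G$ to $A\times A$.

A *free field* is a centred Gaussian field with covariance $G/2$. Given its values at the vertices, it consists of independent Brownian bridges on the edges. Sums and minima of fields are always over the vertices of $D_N$.

**Green function.** With $\Delta(z)=1+\operatorname{dist}(z,\mathbb Z^2\setminus D_N)$,
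$$G(z,z')=\log^+\frac{\Delta(z)}{1+|z-z'|}+O(1).\tag{1}$$
This is the standard consequence of the potential kernel representation and the Beurling estimate [LL], extended to edges by interpolation. In particular, $G(x,x)\le n+C$ and $\sum_yG(x,y)^2\le C|D_N|$. Also, $G(\lfloor Nx\rfloor,\lfloor Ny\rfloor)$ converges locally uniformly off the diagonal of $D\times D$ [Bi, Theorem 1.17].

**Isomorphism** ([EKMRS, LJ, Lu]; see [ALS, §2.3]). Let $L_t$ be the local time field when the time spent at $\partial$ reaches $t$. It extends continuously to the cable graph, since the walk is the trace of Brownian motion there.

Take an independent loop soup of intensity $1/2$ on the cable graph. This is a Poisson process of loops avoiding $\partial$. Its occupation field is $h^2$ for a free field $h$. The loops contained in an open set $U$ have occupation field $h_U^2$, where $h_U$ has covariance $G_U/2$. On an extension of the probability space there is a continuous field $f$ such that $f-\sqrt t$ is a free field and
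$$f^2=L_t+h^2,\qquad f>0\ \text{ wherever }L_t>0.\tag{2}$$
From now on, $f$ is this field for $t=m^2$, and $L=L_{m^2}$. The continuation of the walk is independent of all these objects.

**Extremes** ([BL18, Theorem 2.1] and [BL20], building on [BZ, DZ]). Call a vertex a *local minimum* if it minimizes $f$ within distance $N^{3/4}$. Let
$$\eta_n=\sum_{x\text{ local minimum}}\delta_{(x/N,\ f(x),\ f(x+\cdot)-f(x))}.$$
Then $\min f$ is tight, and $\eta_n\Rightarrow\eta$ after restriction to heights at most $u$, for every $u$. Given $Z$, the process $\eta$ is Poisson with intensity
$$Z(dx)\otimes e^{\alpha s}ds\otimes\nu(d\omega).\tag{3}$$
Here $\nu$ is a probability measure on $[0,\infty)^{\mathbb Z^2}$ that does not depend on $D$. The measure $Z$ is a.s. finite, is carried by $D$, and charges every nonempty open subset of $D$. Universal factors in its normalization are absorbed into $C_\star$. Moreover, for every $u$ [BL20, Proposition 3.1],
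$$\lim_{R\to\infty}\limsup_{n\to\infty}\mathbb P\big(\exists x,y:\ f(x)\le u,\ f(y)\le u,\ R<|x-y|<N/R\big)=0.\tag{4}$$
So, with probability tending to one in these limits, every vertex with $f\le u$ is within distance $R$ of a local minimum of height at most $u$.

**A Gaussian identity.** For a finite set $A$, a vector $a\in\mathbb R^A$ and $\lambda>0$,
$$\mathbb E\,e^{-\lambda\sum_A(h+a)^2}=\det(I+\lambda G[A])^{-1/2}\exp\big(-\langle a,(\lambda^{-1}I+G[A])^{-1}a\rangle\big).\tag{5}$$
Combining this with (2) and letting $\lambda\to\infty$ gives
$$\mathbb P(L_t=0\text{ on }A)=e^{-t\operatorname{cap}A},\qquad\operatorname{cap}A=\langle1,G[A]^{-1}1\rangle .\tag{6}$$
The equilibrium measure $G[A]^{-1}1$ is nonnegative. Hence $1/\operatorname{cap}A$ lies between the smallest and the largest entry of $G[A]$.

## 3. Islands

Let $V=\{x\in D_N:L(x)=0\}$ be the set of unvisited vertices. On $V$ we have $|f|=|h|$. Put $D^\circ=\{x\in D_N:G(x,x)\ge n-\log n\}$ and
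$$W_r=\big\{x\in V:\ x\notin D^\circ,\text{ or }\ e^r\le|x-y|\le Ne^{-2\sqrt n}\text{ for some }y\in V\big\}.$$
The following is the only multiscale estimate we need. It is proved in Section 6, using only Section 2.

**Proposition 2.** *For $a>0$, $M\ge1$ and $1\le r\le\sqrt n$,*
$$\mathbb E\Big[\sum_xe^{-af(x)^2};\ \min f\ge-M\Big]\le C_aM^C,\tag{7}$$
$$\mathbb E\big[\#\{x\in W_r:|h(x)|\le1\};\ \min f\ge-M\big]\le CM^Cr^{-1/4}.\tag{8}$$

Since $\min f$ is tight, it follows that $\sum_xe^{-af(x)^2}$ is tight for each $a>0$, and that
$$\lim_{r\to\infty}\limsup_{n\to\infty}\mathbb P(\exists x\in W_r:|h(x)|\le1)=0.\tag{9}$$

On $V\setminus W_{\sqrt n}$, the relation $|x-y|<e^{\sqrt n}$ is an equivalence relation. Call its classes *islands*. Distinct islands are more than $Ne^{-2\sqrt n}$ apart. By (1),
$$G(x,y)=\begin{cases}n+O(\sqrt n)&\text{if $x,y$ are in the same island},\\ O(\sqrt n)&\text{if they are in different islands}.\end{cases}\tag{10}$$
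Choose a *representative* in each island by a deterministic rule, and put
$$\Xi_n=\frac1{\sqrt n}\sum_{x\text{ representative}}\delta_{x/N}.$$

**Lemma 3.**

1. *$|V|/n^{2/3}\to0$ and $|W_{\sqrt n}|/\sqrt n\to0$ in probability.*
2. *$\|\Xi_n\|$ is tight and does not tend to $0$ in probability.*

*Proof.* 1. Take $M=2\log n$. A union bound gives $\mathbb P(\min f<-M)\le Cn^{-5/2}$. So the event $\{\mathbb P(\min f<-M\mid L)\le1/n\}$ has probability tending to one. On this event,
$$\mathbb P(|h(x)|\le1,\ \min f\ge-M\mid L)\ge c/\sqrt n\quad\text{for every }x,$$
because $h$ is independent of $L$. By (7) and (8), the expectations of $|V|$ and $|W_{\sqrt n}|$ on this event are at most $CM^Cn^{1/2}$ and $CM^Cn^{3/8}$, respectively.

2. Given $L$, the number of representatives with $|h|\le1$ has mean $\mu\asymp\|\Xi_n\|$. Its variance is at most $\mu+o(1)\mu^2$, since the correlations of $h$ between islands are $O(n^{-1/2})$. This number is at most $\#\{|f|\le1\}$, which is tight. Hence $\|\Xi_n\|$ is tight.

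By (3), with probability bounded below, some vertex has $f(x)\in(-1,0)$. By (2), such a vertex lies in $V$ and has $|h(x)|\le1$. By (9), for a large fixed $r$, the probability that $V\setminus W_r$ contains a vertex with $|h|\le1$ is still bounded below. But $|V\setminus W_r|\le C_r\sqrt n\,\|\Xi_n\|$, so this probability is at most $\mathbb E\min(1,C_r\|\Xi_n\|)$. ∎

Next we construct the coupling in Theorem 1. The statement is known [LS26] (see also [BGL]), and we give a short proof by tilting. Put
$$H_n=|D_N|^{-1}\sum_x(f(x)-m).$$

**Lemma 4.** *The pair $(\eta_n,H_n)$ converges in law to a pair $(\eta,H)$. The measure $Z$ is a function of $\eta$. Given $(Z,H)$, the process $\eta$ is Poisson with intensity (3).*

In the normalization of Theorem 1, $\bar h=H/\sqrt{2\pi}$.

*Proof.* We first rule out near ties. Given the other vertex values, $f(y)$ has bounded density. If those values are all at least $-M$, then so is $f(y)$ with probability at least $1/2$. Thus, for $y\ne x$,
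$$\mathbb P(f(x)\le u,\ |f(x)-f(y)|\le\varepsilon,\ \min f\ge-M)\le C\varepsilon\,\mathbb P(f(x)\le u,\ \min f\ge-M).$$
Sum over pairs with $|x-y|\le R$, and use (7) and (4). This shows that values below $u$ at distinct vertices within distance $N^{3/4}$ differ by an amount bounded below in probability.

Let $\psi_n(x)=\operatorname{Cov}(f(x),H_n)$. By the Green function estimates, $\psi_n$ is uniformly bounded, $\psi_n(\lfloor N\cdot\rfloor)$ converges locally uniformly in $D$ to a continuous $\psi$, and $\operatorname{Var}H_n$ converges.

Tilting the law by $e^{\theta H_n}$ adds $\theta\psi_n$ to $f$. By the first paragraph, with probability tending to one this does not change which low vertices are local minima. So under the tilt, $\eta_n$ converges to the process (3) with $e^{-\alpha\theta\psi}Z$ in place of $Z$.

Let $(\eta,H)$ be a subsequential limit. Since $e^{\theta H_n}$ is uniformly integrable, we have identified the law of $\eta$ under every tilt $e^{\theta H}$. This determines the joint law.

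By the law of large numbers, $Z(A)$ is the limit as $u\to\infty$ of $\alpha e^{-\alpha u}$ times the number of atoms over $A$ with height at most $u$. Under every tilt, the conditional law of $\eta$ given this limit is the Poisson law (3). Uniqueness of the Laplace transform in $\theta$ gives the last claim. ∎

## 4. Adding only the large loops

This section proves the central statement.

**Proposition 5.** *There is a constant $c_\star\in(0,\infty)$, not depending on $D$, such that $(\Xi_n,H_n)\Rightarrow(c_\star Z,H)$.*

Fix a large integer $b$ and put $K=\log b$. Independently of everything else, build a random grid $\Gamma$ of closed lattice edges as follows.

- Tile the plane by *blocks* of side $\lfloor\sqrt N\rfloor$, with a uniform lattice translation. Put the block boundaries in $\Gamma$.
- Inside each block, add a square grid of mesh $b$, with its own independent uniform lattice translation.

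The set $\Gamma$ is connected and cuts the plane into rectangles of side at most $b$. A *cell* is the set of vertices of $D_N$ in the interior of one rectangle.

Let $U$ be the complement of $\Gamma\cup\{\partial\}$ in the cable graph. Let $\Lambda$ be the occupation field of the loops that meet $\Gamma$. Given $\Gamma$,
$$f^2=L+\Lambda+h_U^2,\qquad\text{with the three summands independent}.\tag{11}$$
Define
$$V_b=\{x\in V:\Lambda(x)=0\}.$$
Almost surely $V_b\subset U$. Let $\xi_{n,b}$ have one unit atom for each block that meets $V_b$. The atom is placed at $z/N$, where $z$ is the lexicographically first vertex of $D_N$ in the block.

We compute $\xi_{n,b}$ in two ways: first given the walk, then given the field.

**Lemma 6.** *For every $\phi\in C(\bar D)$, we have $K^{-1/2}\xi_{n,b}(\phi)-\Xi_n(\phi)\to0$ in probability as $n\to\infty$ and then $b\to\infty$.*

*Proof.* Apply (5) to $h^2=\Lambda+h_U^2$ and let $\lambda\to\infty$. This gives
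$$\mathbb P(\Lambda=0\text{ on }A\mid\Gamma)=\sqrt{\frac{\det G_U[A]}{\det G[A]}}.\tag{12}$$

*The representatives.* Call a representative *central* if its distance to $\Gamma$ is at least $b/K$. Given $L$, each representative fails to be central with probability $O(1/K)$.

Now condition on $L$ and $\Gamma$. By (12), each vertex of an island belongs to $V_b$ with probability at most $C\sqrt{K/n}$. For a central representative this probability is $(1+o(1))\sqrt{K/n}$. For two representatives, (10) and (12) show that the joint probability is $1+O(1/n)$ times the product. Chebyshev's inequality and the tightness of $\|\Xi_n\|$ therefore give
$$K^{-1/2}\sum_{x\in V_b\text{ representative}}\phi(x/N)-\Xi_n(\phi)\longrightarrow0\quad\text{in probability}.$$

*The other blocks.* Distinct representatives lie in distinct blocks. It remains to show that only $o(\sqrt K)$ blocks meet $V_b$ without containing a representative that belongs to $V_b$.

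Fix $r$, and take $b/K>e^r$. Each $y\in V\setminus W_r$ is within distance $e^r$ of the representative $x$ of its island. If $x$ is central, then $x$ and $y$ are in the same block. So each block in question contains some $y\in V_b$ of one of three kinds.

(a) *$y\notin W_r$, and $x$ is not central.* Given $L$, the expected number of these vertices is at most $C_rK^{-1}\sqrt K\,\|\Xi_n\|$.

(b) *$y\notin W_r$, $x$ is central, and $\Lambda(x)>0$.* By (12) and the Schur complement formula,
$$\mathbb P(\Lambda(x)=0\mid\Lambda(y)=0,\ \Gamma)=\sqrt{\frac{G_{U\setminus\{y\}}(x,x)}{G_{D_N\setminus\{y\}}(x,x)}}.$$
Both $U$ and $D_N$ contain the lattice ball of radius $b/K-1$ about $x$. As $b\to\infty$, both Green functions therefore tend to $G_{\mathbb Z^2\setminus\{y\}}(x,x)$, which is finite by recurrence. The ratio tends to $1$ uniformly in $|x-y|<e^r$. So the expected number of these vertices given $L$ is $o(\sqrt K)\|\Xi_n\|$.

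(c) *$y\in W_r$.* Let $J$ be the number of blocks that meet $V_b\cap W_r$. Given $(L,\Lambda,\Gamma)$, choose one such vertex in each. At these vertices $h^2=h_U^2$, and the values of $h_U$ are independent centred Gaussians of variance at most $CK$. Hence
$$\mathbb P(\exists y\in W_r:|h(y)|\le1)\ge(1-e^{-c\varepsilon})\,\mathbb P(J\ge\varepsilon\sqrt K).$$
The left side does not involve $b$, and by (9) it is arbitrarily small for large $r$. ∎

**Lemma 7.** *There are constants $c_b\in[0,\infty)$, not depending on $D$, and $\varepsilon_b\to0$ with the following property. Let $\Pi_b$ be Poisson with intensity $c_bZ$ given $(Z,H)$. Then, for every Lipschitz function $\Phi$ with $|\Phi|\le1$,*
$$\limsup_{n\to\infty}\big|\mathbb E\Phi(\xi_{n,b},H_n)-\mathbb E\Phi(\Pi_b,H)\big|\le\varepsilon_b .$$

Here finite measures on $\bar D$ carry the bounded Lipschitz metric.

*Proof.* *Step 1: the field is positive on the grid.* Let $\mathcal P=\{f>0\text{ on }\Gamma\}$, where $\Gamma$ is now viewed in the cable graph. Given the vertex values, $f$ has a zero on an edge $xy$ with positive end values with probability $e^{-2f(x)f(y)/\pi}$. By (7), the number of edges on which $f$ takes a nonpositive value is therefore tight. Each edge lies in $\Gamma$ with probability $O(1/b)$. So
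$$\varepsilon_b:=2\limsup_n\mathbb P(\mathcal P^c)\longrightarrow0 .$$

Let $\mathcal G=\sigma(\Gamma,f^2|_\Gamma)$. The set $\Gamma\cup\{\partial\}$ is connected, $f$ is continuous, and $f(\partial)=m>0$. Hence $\mathcal P=\{f^2>0\text{ on }\Gamma\}$ belongs to $\mathcal G$. On $\mathcal P$, conditioning on $\mathcal G$ is the same as conditioning on $(\Gamma,f|_\Gamma)$.

*Step 2: the law of $V_b$ given the field on the grid.* Let $\varphi$ be the harmonic extension of $f$ from $\Gamma\cup\{\partial\}$. On $\Gamma$ we have $f^2=L+\Lambda$. So (11) gives, for any set $A$ of vertices in $U$,
$$\mathbb E\big[e^{-\lambda\sum_Af^2}\mid\mathcal G\big]=\mathbb E\big[e^{-\lambda\sum_A(L+\Lambda)}\mid\mathcal G\big]\,\det(I+\lambda G_U[A])^{-1/2}.$$
On $\mathcal P$, the Markov property of $f$ shows that the left side is (5) with $G_U$ in place of $G$ and $a=\varphi$. The determinants cancel. Letting $\lambda\to\infty$,
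$$\mathbb P(A\subset V_b\mid\mathcal G)=\exp\big(-\langle\varphi,G_U[A]^{-1}\varphi\rangle\big)\qquad\text{on }\mathcal P.\tag{13}$$

The right side factorizes over cells. So on $\mathcal P$, given $\mathcal G$, the cells $Q$ meet $V_b$ independently, with probabilities
$$p_Q=\sum_{\emptyset\ne A\subset Q}(-1)^{|A|+1}\exp\big(-\langle\varphi,G_U[A]^{-1}\varphi\rangle\big).$$
Define $p_Q$ for all boundary values by truncating this expression to $[0,1]$. It is a continuous, translation covariant function of the values of $f$ on the boundary of $Q$. If these values are all at least $v\ge0$, then
$$p_Q\le C_be^{-v^2/C_b}.\tag{14}$$

Given $(f,\Gamma)$, *mark* the cells independently with probabilities $p_Q$. Define $\xi'$ in the same way as $\xi_{n,b}$, using the blocks that contain a marked cell. Let $H_n'$ be the average of $\varphi-m$ over $D_N$.

By (13), the laws of $(\xi_{n,b},H_n')$ and $(\xi',H_n')$ agree on $\mathcal P$. Also $\mathbb E(H_n-H_n')^2\le C_b/N^2$. It therefore suffices to show that $(\xi',H_n)\Rightarrow(\Pi_b,H)$ for fixed $b$.

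*Step 3: the marked cells.* Given $(f,\Gamma)$, the expected number of marked cells whose boundary values all exceed $u>0$ is, by (14), at most
$$C_b\,e^{-u^2/(2C_b)}\sum_xe^{-f(x)^2/(2C_b)}+o(1).$$
The sum is tight. Together with (4), this shows that every marked cell is within distance $R$ of a local minimum of height at most $u$, with probability tending to one as $n$, then $R$, then $u$ tend to infinity.

Thus, up to displacements of size $o(1)$, the measure $\xi'$ is obtained by keeping those local minima of height at most $u$ that have a marked cell within distance $R$. In particular, $\|\xi'\|$ is tight.

The local minima lie in different blocks. For fixed $u$ and $R$, with probability tending to one, they are farther than $R+2b$ from the block boundaries and from the boundary of $D_N$. They then see independent uniformly translated grids.

Consequently, given $f$ and up to an error $o(1)$, each atom $(x,s,\omega)$ of $\eta_n$ with $s\le u$ is kept independently with probability $q_R(s,\omega)$. Here $q_R(s,\omega)$ is the probability that some cell within distance $R$ of the origin is marked, for the field $s+\omega$ and a uniformly translated grid of mesh $b$. It is a continuous function of finitely many coordinates.

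By Lemma 4, the kept points converge, jointly with $H_n$, to a process that given $(Z,H)$ is Poisson with intensity
$$\Big(\int_{-\infty}^u\!\int q_R(s,\omega)\,\nu(d\omega)\,e^{\alpha s}ds\Big)Z .$$
As $R,u\to\infty$, the prefactor increases to a limit $c_b$ that does not depend on $D$. This limit is finite because $\|\xi'\|$ is tight and $Z(D)>0$. ∎

*Proof of Proposition 5.* By Lemma 3, the pairs $(\Xi_n,H_n)$ are tight. By Lemmas 6 and 7, each subsequential limit is also the limit in law of $(K^{-1/2}\Pi_b,H)$ as $b\to\infty$. So there is only one such limit.

Since $0<Z(D)<\infty$, the numbers $c_b/\sqrt K$ are bounded. If $c_\star$ is a limit point of them, the law of large numbers for Poisson processes identifies the limit as $(c_\star Z,H)$. This determines $c_\star$. Hence
$$c_\star=\lim_{b\to\infty}\frac{c_b}{\sqrt{\log b}},$$
which does not depend on $D$. It is positive by Lemma 3. ∎

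## 5. Proof of Theorem 1

For $y\in V$, let $m^2+\tau_y$ be the time spent at $\partial$ when $y$ is first visited. Put $t(s)=n(\frac12\log n+s)$. The continuation of the walk is independent of $(L,H_n)$, and we condition on this pair.

**The representatives.** Fix $p$. For a set $A$ of at most $p$ representatives, (10) gives $\operatorname{cap}A=\frac{|A|}n(1+O(n^{-1/2}))$. Take distinct representatives $x_1,\dots,x_p$ and fixed $s_1\le\dots\le s_p$. Applying (6) on the successive time intervals gives, uniformly,
$$\mathbb P(\tau_{x_j}>t(s_j)\text{ for all }j\mid L)=(1+o(1))\prod_j\frac{e^{-s_j}}{\sqrt n}.$$
By Proposition 5 and the method of factorial moments, applied conditionally, the process
$$\sum_{x\text{ representative}}\delta_{(x/N,\ \tau_x/n-\frac12\log n)}$$
converges on $\bar D\times(-\infty,\infty]$, jointly with $H_n$. Given $(Z,H)$, the limit is Poisson with intensity $c_\star Z(dx)\,e^{-s}ds$. It has a unique highest point $(X,Y)$, and
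$$\mathbb P(Y\le s,\ X\in dx\mid Z,H)=\exp(-c_\star Z(D)e^{-s})\,\frac{Z(dx)}{Z(D)}.\tag{15}$$

**The other vertices.** Fix $s$. Each $y\in V$ has $\tau_y>t(s)$ with conditional probability at most $C_s/\sqrt n$. By Lemma 3, with probability tending to one no vertex of $W_{\sqrt n}$ does so.

Let $y$ lie in the island of the representative $x$. Excursions from $\partial$ that hit $\{x,y\}$ arrive at rate $\operatorname{cap}\{x,y\}\sim1/n$. By (10), those that hit exactly one of $x,y$ arrive at rate
$$2\operatorname{cap}\{x,y\}-\operatorname{cap}\{x\}-\operatorname{cap}\{y\}=O(n^{-3/2}).$$
Suppose $\tau_y>t(s)$ and $\tau_y\ne\tau_x$. Then either an excursion before time $t(s)$ hits only $x$, or the first later excursion to hit $\{x,y\}$ hits only one of them. Hence
$$\mathbb P(\tau_y>t(s),\ \tau_y\ne\tau_x\mid L)\le C_s\frac{\log n}n .$$
By Lemma 3, the sum of these probabilities over $y$ tends to $0$ in probability. Letting $s\to-\infty$, we obtain, with $\tau=\max_{y\in V}\tau_y$,
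$$\big(\tau/n-\tfrac12\log n,\ X_N/N,\ H_n\big)\Longrightarrow(Y,X,H).\tag{16}$$

**Real time.** Let $A_t=|D_N|^{-1}\big(t+\sum_xL_t(x)\big)$. The cover time of the slowed walk is $2\pi T_N$, so $2\pi T_N/|D_N|$ lies between $A_{(m^2+\tau)-}$ and $A_{m^2+\tau}$.

The spatial averages of $h^2$ and of $(f-m)^2$ have equal means. Each has variance $\frac12|D_N|^{-2}\sum_{x,y}G(x,y)^2\le C$. Averaging (2) therefore gives
$$A_{m^2}=m^2+2mH_n+O_{\mathbb P}(1).$$
The process $A$ has stationary independent increments. By (2), $A_t$ has mean $t(1+1/|D_N|)$ and variance $2t|D_N|^{-2}\sum_{x,y}G(x,y)\le Ct$. Kolmogorov's maximal inequality gives
$$\sup_{t\le n\log n}|A_{m^2+t}-A_{m^2}-t|=o_{\mathbb P}(n).$$

Finally, $2\pi t_N=m^2+\frac12n\log n+o(n)$ and $2m/n\to\alpha$. By (16), the pair in Theorem 1 converges to $\big((Y+\alpha H)/(2\pi),\ X\big)$. Since $\alpha H=4\sqrt\pi\,\bar h$, formula (15) gives the stated law. ∎

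## 6. Proof of Proposition 2

### 6.1 A crude ballot bound

Let $\delta=1/40$. On an interval $[0,g]$ with $g\ge1$, put
$$\hat s=1+\min(s,g-s),\qquad w(s)=\hat s^{\,\delta}.$$
Brownian motions and bridges have variance $1/2$ per unit time. Bounds of the following type go back to [Br]. We include a proof by a classical optional stopping argument.

**Lemma 8.** *Let $B$ be a Brownian bridge from $0$ to $0$ on $[0,g]$, and let $R\ge1$. Let $J\subset[0,g]$ be a finite set that contains $0$ and $g$ and has gaps at most $R$. Put $\mathcal B=\{B_s\ge-Rw(s)\text{ for all }s\in J\}$. Then, for $1\le k\le g-1$,*
$$\mathbb P(\mathcal B)\le\frac{CR^C}g,\qquad\mathbb P(\mathcal B,\ B_k\le Rw(k))\le\frac{CR^C}{g\,\hat k^{5/4}}.$$

*Proof.* First suppose that the constraint is imposed at all times in $[0,g]$.

Let $W$ be a Brownian motion and $\sigma$ its hitting time of the curve $-R(1+s)^\delta$. Harris's inequality and optional stopping give
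$$c\sqrt t\,\mathbb P(\sigma>t)\le\mathbb E[W_t^+;\sigma>t]=\mathbb EW_{\sigma\wedge t}^-\le R\,\mathbb E(1+\sigma\wedge t)^\delta .$$
Let $q=\sup_{s\le t}\sqrt s\,\mathbb P(\sigma>s)$, which is finite. The right side above increases in $t$ and is at most
$$R+R\int_0^\infty\delta s^{\delta-1}\min(1,q/\sqrt s)\,ds\le R(1+Cq^{2\delta}).$$
Thus $cq\le R(1+Cq^{2\delta})$, and so $q\le CR^2$.

The first third and the reversed last third of $B$ have bounded joint density with respect to two independent Brownian motions. Hence $\mathbb P(\mathcal B)\le CR^4/g$.

For the second bound, put $R'=Rw(k)$ and condition on $B_k\in[-R',R']$. Its density is at most $C\hat k^{-1/2}$. After subtracting linear functions, the two resulting bridges satisfy their own barrier conditions with parameter $3R'$. The probability is therefore at most
$$\frac{C(R')^9}{\hat k^{1/2}\,k(g-k)}\le\frac{CR^9}{g\,\hat k^{5/4}}.$$

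Now let $J$ be as stated, and let $B^J$ be the linear interpolation of $B$ on $J$. The variable $\Theta=\sup|B-B^J|/w$ is independent of $B^J$. A union bound over unit intervals gives $\mathbb P(\Theta>v\sqrt R)\le Ce^{-cv^2}$.

For $a\ge CR^2$ we have $\mathbb P(\Theta\le a)\ge1/2$. By independence, the bounds just proved hold for $B^J$ with parameter $a$, up to a constant factor. On $\mathcal B$ we have $B^J\ge-2R^2w$ everywhere, and $B_k\le Rw(k)$ implies $B_k^J\le(R+\Theta)w(k)$. Condition on $\Theta$, take $a=CR^2+\Theta$, and integrate. ∎

### 6.2 Radial decomposition

Since $m^2/n=2n-\frac32\log n+o(1)$, for $a\in(0,\infty]$ we have
$$\sum_{x\notin D^\circ}\exp\Big(-\frac{m^2}{G(x,x)+1/a}\Big)\le C_an^{-1/2}.$$
By (5) and (6), this bounds the contribution of $D_N\setminus D^\circ$ to both (7) and (8).

From now on fix $x\in D^\circ$, and put
$$g=G(x,x),\qquad d=n-g\in[-C,\log n],\qquad\beta=m/g,\qquad\kappa=e^{-2n-d}.$$
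For large $n$ we have $1\le\beta\le3/2$. Using $1/g\ge(1+d/n)/n$, the density of $f(x)$ at $u$ is at most
$$Cg\,\kappa\,e^{3|u|}.\tag{17}$$
Note that $\sum_{x\in D^\circ}\kappa\,(1+|d|)^p\le C_p$ for every $p$.

Define the *level* of a cable point $z$ by $k(z)=g-G(x,z)$. Let $r_0$ be a sufficiently large integer constant. By (1), whenever $|z-x|\le\Delta(x)/2$, and in particular whenever $k(z)\le g-r_0$,
$$k(z)=\log(1+|z-x|)+O(1),\qquad G(z,z)=g+O(1).\tag{18}$$

For $0\le s<g$, the function $\min(G(x,\cdot),g-s)$ is superharmonic away from $\partial$, and it is harmonic off level $s$. It is therefore the potential of a finitely supported positive measure $\mu_s$ on that level:
$$\int G(z,z')\,\mu_s(dz')=\min(G(x,z),\,g-s).$$
Taking $z=x$ shows that $\mu_s$ is a probability measure. It is the unit current from $x$ to $\partial$ as it crosses level $s$. Put
$$S_s=\mu_s(f),\qquad S_g=m,\qquad\zeta(z)=f(z)-S_{k(z)}.$$
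Then $\operatorname{Cov}(S_s,f(z))=\frac12\big(g-\max(s,k(z))\big)$. It follows that $S_{g-\cdot}-m$ is exactly a Brownian motion, independent of $\zeta$. Since $S_0=f(x)$,
$$S_s=\beta s+(1-s/g)f(x)+B_s,\tag{19}$$
where $B$ is a Brownian bridge on $[0,g]$, and $B$, $f(x)$, $\zeta$ are independent. In the range of (18),
$$\operatorname{Var}\zeta(z)=\tfrac12k(z)+O(1),\qquad\operatorname{Var}(h(z)\mid h(x))\le k(z)+C.\tag{20}$$
Also $|\mathbb E(h(z)\mid h(x))|\le|h(x)|$.

### 6.3 A barrier, and the proof of (7)

For each integer $i\in[r_0,g-r_0]$, use (18) to choose a lattice square $Q_i$ of side $\lfloor e^i\rfloor$ on which $i<k(\cdot)\le i+C$. Let $z_i$ minimize $\zeta$ over the vertices of $Q_i$, and put $Y_i=\zeta(z_i)+m_i$. We claim that
$$\mathbb P(Y_i>v)\le Ce^{-cv}.\tag{21}$$

For $v\ge3i$, this follows from (20) at a single vertex.

For $C\le v\le3i$, place $p=\lceil v\rceil$ disjoint squares of side comparable to $e^i/p$ inside $Q_i$. By the Markov property, on the $j$th square we have $f-S_i=h_j+\chi$. Here the $h_j$ are independent free fields on the small squares, and $\chi$ is a centred Gaussian field independent of them. Subtracting variances gives $\operatorname{Var}\chi\le C\log p$ on the middle half of each square.

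Apply (3) to a square. Each $h_j$ has probability at least $c$ of taking a value below $-m_i+C\log p$ in its middle half. So, except with probability $e^{-cp}$, we can choose such a vertex $z$ as a function of the $h_j$. Then
$$Y_i\le C\log p+\chi(z)+\sup_{i\le s\le i+C}|S_s-S_i|,$$
and Gaussian tail bounds give (21).

Next, since $|m-m_g|\le C|d|$,
$$\beta i-m_i\le C|d|+\tfrac3{4\sqrt2}\Big(\log i-\frac ig\log g\Big)\le C\big(|d|+w(i)\big).$$
If $\min f\ge-M$, then $S_{k(z_i)}\ge m_i-Y_i-M$ for every $i$. So, given $f(x)=u$, the bridge in (19) satisfies the event $\mathcal B$ of Lemma 8, with
$$J=\{0,g\}\cup\{k(z_i)\}_i,\qquad R=C\Big(M+|u|+|d|+\max_i\frac{Y_i^+}{w(i)}\Big).$$
Both $J$ and $R$ depend only on $\zeta$, and by (21) the maximum has bounded moments of all orders. Lemma 8 gives
$$\mathbb P(\min f\ge-M\mid f(x)=u)\le C(M+|u|+|d|)^C/g .$$
Multiply by $e^{-au^2}$ and by (17), integrate in $u$, and sum over $x$. This proves (7).

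For later use, define the repulsion events
$$\mathcal S_r^a=\{S_i\ge\beta i+a\,w(i)\text{ for all integers }i\in[r,g-r]\}.$$
The second bound of Lemma 8, summed over $i$, gives in the same way
$$\mathbb P\big(|f(x)|\le1,\ \min f\ge-M,\ (\mathcal S_r^3)^c\big)\le C(M+|d|)^Cr^{-1/4}\kappa.\tag{22}$$

### 6.4 Proof of (8)

We transfer the repulsion from $f$ to $L$, where it is independent of $h$. We may then require $h$ to be small at a second unvisited vertex, and transfer the repulsion back to $f$.

**The transfer.** Put
$$\mathcal A_r=\{\mu_i(L)\ge(\beta i+2w(i))^2\text{ for all integers }i\in[r,g-r]\}.$$
For a field $F$, let $\rho(F)$ be the least integer $s\ge r_0$ such that $\mu_i(F^2)\le i\,w(i)$ for all integers $i\in[s,g-s]$.

Jensen's inequality and (20) give $\mathbb E\exp(c\,\mu_i(\zeta^2)/i)\le2$. The same holds for $h$ conditioned on $|h(x)|\le1$. Therefore
$$\mathbb P(\rho(\zeta)>s)+\mathbb P(\rho(h)>s\mid|h(x)|\le1)\le Ce^{-cs^\delta}.\tag{23}$$

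By (2), we have $f^2-h^2=L\le(f^+)^2$. On level $i$ we have $f=S_i+\zeta$ and $\mu_i(\zeta)=0$. Hence
$$S_i^2-\mu_i(h^2)\le\mu_i(L)\le(S_i^+)^2+\mu_i(\zeta^2).$$
As $\beta\ge1$, it follows that
$$\mathcal S_r^3\subset\mathcal A_{r\vee\rho(h)},\qquad\mathcal A_r\subset\mathcal S^1_{r\vee\rho(\zeta)}.\tag{24}$$

Let $\bar S$ interpolate $S$ linearly between the integers and the endpoint $g$, and put $\bar\zeta(z)=f(z)-\bar S_{k(z)}$. This field is independent of $(S_0,S_1,\dots,S_{\lfloor g\rfloor})$. It equals $\zeta$ on integer levels, and its variance is $k(z)/2+O(1)$ in the range of (18).

By (17), (19) and Lemma 8, we have $\mathbb P(|f(x)|\le1,\ \mathcal S_s^1)\le Cs^C\kappa$. Let $\mathcal R$ be any event determined by $\bar\zeta$. Condition on $\bar\zeta$, and use (24), (23) and the Cauchy–Schwarz inequality:
$$\mathbb P(|f(x)|\le1,\ \mathcal A_r,\ \mathcal R)\le C\kappa\,\mathbb E[(r\vee\rho(\zeta))^C;\mathcal R]\le Cr^C\kappa\,\mathbb P(\mathcal R)^{1/2}.\tag{25}$$

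**Reduction.** Let $\mathcal F=\{x\in V,\ |h(x)|\le1\}$, which implies $|f(x)|\le1$. For an integer $k$, let $\mathcal T_k$ be the event that some $y\in V$ has level in $[k,k+1)$.

By (18), if $x\in W_r$, then $\mathcal T_k$ occurs for some $k$ with $r-C\le k\le g-\sqrt n-1$. For bounded $r$, (8) follows from (7). After changing $r$ by a constant, it therefore suffices to prove, for integers $r_0\le r\le\sqrt n$,
$$\mathbb P\Big(\mathcal F,\ \min f\ge-M,\ \bigcup_{r\le k\le g-\sqrt n-1}\mathcal T_k\Big)\le C(M+|d|)^Cr^{-1/4}\kappa.\tag{26}$$
By (24), at least one of the following three cases occurs.

**Case 1: $\mathcal S_r^3$ fails.** This is covered by (22).

**Case 2: $\rho(h)=s>r$ and $\mathcal A_s$ holds.** Since $h$ and $L$ are independent, (25) and (23) give
$$\mathbb P(\mathcal F,\ \mathcal A_s,\ \rho(h)=s)=\mathbb P(\mathcal F,\ \mathcal A_s)\,\mathbb P(\rho(h)=s\mid|h(x)|\le1)\le Cs^Ce^{-cs^\delta}\kappa .$$
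The sum over $s>r$ is at most $Cr^{-1/4}\kappa$.

**Case 3: $\mathcal A_r$ holds.** On $\mathcal T_k$, choose a vertex $y\in V$ with level in $[k,k+1)$, as a function of $L$. Given $L$ and $h(x)\in[-1,1]$, (20) shows that $|h(y)|\le1$ with probability at least $c/\sqrt k$. In that case $|f(y)|\le1$.

If also $\rho(\zeta)\le\hat k-2$, then (24) applies at levels $k$ and $k+1$. It gives $\bar S_{k(y)}\ge\beta k+w(k)$. Therefore
$$\mathbb P(\mathcal F,\ \mathcal A_r,\ \mathcal T_k)\le C\sqrt k\ \mathbb P(|f(x)|\le1,\ \mathcal A_r,\ \mathcal R_k),$$
where
$$\mathcal R_k=\{\rho(\zeta)>\hat k-2\}\cup\{\bar\zeta(y)\le1-\beta k-w(k)\text{ for some vertex $y$ with level in }[k,k+1)\}.$$

There are at most $Ce^{2k}$ such vertices. Also $\beta^2k\ge2k-Ck\frac{\log n}n\ge2k-C\log k$. By (23) and a union bound,
$$\mathbb P(\mathcal R_k)\le Ce^{-cw(k)}+Ce^{2k}\exp\Big(-\frac{(\beta k+w(k)-1)^2}{k+C}\Big)\le Ck^Ce^{-cw(k)}.$$
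In our range, $\hat k\ge\sqrt k$. By (25), Case 3 contributes at most
$$C\kappa\sum_{k\ge r}k^Ce^{-ck^{\delta/2}}\le Cr^{-1/4}\kappa .$$

This proves (26). Summing over $x\in D^\circ$ gives (8). The proof of Proposition 2, and hence of Theorem 1, is complete. ∎
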